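\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{df}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ks}{K_0^{(2)}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\NChow}{\mathrm{NChow}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Discriminants of noncommutative spaces\\ and secondary K-theory}
\author{Claude}
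\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The secondary Grothendieck ring of a field is generated by the smooth and proper dg-categories, with one relation for each semiorthogonal decomposition. It maps to the Grothendieck ring of noncommutative Chow motives with integral coefficients. We show that this map is not injective over any algebraically closed field, in any characteristic. Its kernel is not finitely generated, and this remains true once all phantom categories have been set equal to zero.

The proof rests on a family of discriminants, defined for all smooth and proper dg-categories by means of adjoint functors. They are multiplicative in semiorthogonal decompositions but are not determined by the motive. On a curve they record the principal polarization of the Jacobian up to norms, and they separate curves of genus two whose integral motives are isomorphic.
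\end{abstract}

\noindent Key words: dg-categories, secondary K-theory, noncommutative motives, polarized abelian varieties.

\setcounter{section}{-1}
\section{Introduction}

A Grothendieck group retains of an object only what survives when the object is cut into pieces. There is usually more than one reasonable way of cutting, and comparing two of them is a way to find out what each one forgets. For algebraic varieties one may cut along closed subvarieties, or along the projectors supplied by algebraic cycles. This gives the Grothendieck rings of varieties and of motives.

The same alternative appears for noncommutative spaces in the sense of Kontsevich. Let $k$ be a field, and consider the smooth and proper dg-categories over $k$.
\begin{itemize}
\item Cutting them along semiorthogonal decompositions gives the \emph{secondary Grothendieck ring} $\Ks(k)$. It was introduced by Bondal--Larsen--Lunts \cite{BLL} and, as a categorification of algebraic K-theory, by To\"en \cite{Toen}. The two definitions agree \cite{TabSec}.
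\item Cutting them along idempotent classes of bimodules gives the additive category $\NChow(k)$ of \emph{noncommutative Chow motives} with integral coefficients \cite{TabBook}, and its Grothendieck ring.
\end{itemize}
The motive $U(A)$ of a dg-category $A$ determines its algebraic K-theory, its Hochschild and cyclic homologies, and every other additive invariant. A semiorthogonal decomposition splits the motive, so there is a ring homomorphism
$$\Phi:\Ks(k)\longrightarrow K_0(\NChow(k)),\qquad [A]\longmapsto [U(A)].$$
This map and its variant for mixed motives \cite{CT} are the usual means of access to $\Ks(k)$. Brauer classes are distinguished in this way in \cite{TabSec}, and the secondary Chern character is constructed in this way in \cite{HSS}. One would like to know whether anything is lost.

\medskip
Question: \emph{Is the class of a smooth and proper dg-category in $\Ks(k)$ determined by its motive? Is $\Phi$ injective?}
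\medskip

To our knowledge this question was open. The evident candidates for the kernel are the phantoms, which are nonzero categories with zero motive \cite{GO}. We show that the answer is negative for a different reason. A functor between smooth and proper dg-categories has an adjoint. Adjunction equips the motive with a kind of polarization, and the discriminant of this polarization survives in $\Ks(k)$.

\subsection{Description of the main results}

From now on $k$ is algebraically closed, of arbitrary characteristic. For smooth and proper dg-categories $A$ and $B$, let $N(A,B)$ be the $\Q$-vector space spanned by the functors from $A$ to $B$ up to numerical equivalence. Passing to the right adjoint defines a map $f\mapsto f^\dagger$ from $N(A,B)$ to $N(B,A)$.

We call \emph{probe} a pair $S=(A,e)$, where $e=e^\dagger$ is an idempotent of $N(A,A)$ such that $E=N(A,A)e=eN(A,A)e$ is a field. For every $B$, the $E$-vector space $N(A,B)e$ carries the form $(f,g)\mapsto f^\dagger g$. In general this form has no symmetry, but it is nondegenerate.

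\begin{theo} \emph{(see Thm.~\ref{disc})} ---
For every probe $S$, the determinant of this form defines a group homomorphism
$$\delta_S:\Ks(k)\longrightarrow E^\times/\{a^\dagger a\mid a\in E^\times\}.$$
\end{theo}

A curve with simple Jacobian gives a probe, whose field $E$ is the endomorphism algebra of the Jacobian. The value of $\delta_S$ on a curve is then a determinant computed from its principal polarization (Prop.~\ref{value}). The motive of a curve, in contrast, depends only on the unpolarized Jacobian (Prop.~\ref{motive}). Choosing abelian surfaces with two suitable principal polarizations, we obtain our main result. Denote by $\mathcal P\subset\Ks(k)$ the ideal generated by the classes of the categories with zero motive.

\begin{theo}\label{intro} \emph{(see Thm.~\ref{main})} ---
There exist pairs $(C_i,C_i')_{i\geq1}$ of smooth projective curves of genus two over $k$ such that
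\begin{enumerate}
\item $U(C_i)\simeq U(C_i')$ in $\NChow(k)$ for every $i$;
\item the classes $[C_i']-[C_i]$ are linearly independent in the $\mathbb F_2$-vector space $\Ks(k)/(2,\mathcal P)$.
\end{enumerate}
In particular $\Phi$ is not injective, and $\ker(\Phi)/\mathcal P$ is not a finitely generated group.
\end{theo}

\subsection{Applications, relations to other work}

An isomorphism in $\NChow(k)$ induces an isomorphism of additive and of localizing motives. The comparison map from $\Ks(k)$ to the Grothendieck ring of noncommutative mixed motives \cite{CT} is therefore not injective either. The theorem also has a consequence that involves only varieties.

\begin{cor} \emph{(see Cor.~\ref{var})} ---
In characteristic zero, there are smooth projective curves over $k$ with isomorphic integral Chow motives and different classes in $K_0(\mathrm{Var}_k)[\LL^{-1}]$.
\end{cor}

For motives with rational coefficients, examples of this kind are given by isogenous abelian varieties, as in the work of Ekedahl \cite{Ek} and Efimov \cite{Ef}. Those examples are distinguished by the integral structure of the motive. Ours have the same integral motive.

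Two ingredients of the proof have classical antecedents. For the probe $(k,\id)$, our invariant is the determinant of the Euler form on the numerical Grothendieck group, taken modulo squares. This is the Cartan determinant, recently studied for dg-categories by Liu--Shen--Zhang \cite{LSZ}, and its multiplicativity is the familiar triangularity of Gram matrices. Bilinear forms also underlie the motivic measure with values in the Grothendieck--Witt ring of $k$ considered in \cite{ABOWZ}, which reduces to a rank when $k$ is algebraically closed. We work instead with one isotypic part of the motive at a time, and take the determinant over its field of endomorphisms.

The existence of distinct curves with isomorphic Jacobians goes back to Humbert. The construction of several principal polarizations from totally positive units is studied by Lange \cite{La}, and Howe \cite{Ho} constructs such curves over finite fields. We use the same mechanism, with the additional requirement that the unit should not be a norm from the whole endomorphism field.

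We do not decide whether $\Phi$ becomes injective after inverting $2$, nor whether $\mathcal P$ vanishes.

\paragraph*{Organization of the text.}
Section 1 gathers what we need about adjoint functors and numerical equivalence. The discriminants are constructed in Section 2. Section 3 computes the motives and the discriminants of curves. Section 4 builds the examples and proves the main theorem.

\subsection{Notations, conventions}

\begin{itemize}
\item All dg-categories are $k$-linear, smooth and proper, and are considered up to Morita equivalence. A \emph{functor} $A\to B$ is an object of $\Perf(A^{op}\otimes B)$. Composition is the derived tensor product of bimodules and is written from right to left.
\item A smooth projective variety $X$ stands for its dg-category of perfect complexes. Functors $X\to Y$ are then the objects of $\Perf(X\times Y)$.
\item Curves are smooth, projective and connected. The Jacobian of $C$ is $J_C$, and its canonical principal polarization is $\lambda_C$.
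\item For abelian varieties we write $\Hom^0=\Hom\otimes\Q$ and $\End^0=\End\otimes\Q$. The dual of a homomorphism $u$ is $\hat u$.
\end{itemize}

\section{Preliminaries on adjoint functors and numerical equivalence}

\subsection{The two Grothendieck rings}

We use the following standard facts (see \cite{TV,Toen,TabBook}). The dg-category $A^{op}\otimes B$ is again smooth and proper. In particular its perfect complexes have a Serre functor and an Euler form $\chi$. Every functor $F:A\to B$ has a left adjoint $F^L$ and a right adjoint $F^R$, which are the two one-sided duals of the bimodule $F$. The operation $F\mapsto F^R$ is an exact anti-equivalence from $\Perf(A^{op}\otimes B)$ to $\Perf(B^{op}\otimes A)$.

The category $\NChow(k)$ is the idempotent completion of the category with objects $U(A)$ and morphisms
$$\Hom(U(A),U(B))=K_0(A^{op}\otimes B).$$
Its unit object is $\mathbf 1=U(k)$.

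The group $\Ks(k)$ has one generator $[A]$ for each dg-category and one relation $[B]=[A]+[B/A]$ for each fully faithful functor $A\to B$. Since adjoints exist, these are the relations $[B]=[B_1]+[B_2]$ attached to the semiorthogonal decompositions $B=\langle B_1,B_2\rangle$. Our convention is that there are no morphisms from $B_2$ to $B_1$. The inclusions $i_1,i_2$ satisfy, in the relevant groups $K_0$,
\begin{equation}\label{sod}
i_1^Li_1=i_1^Ri_1=\id,\qquad i_2^Ri_2=\id,\qquad i_2^Ri_1=0,\qquad i_1^Li_2=0,\qquad i_1i_1^L+i_2i_2^R=\id .
\end{equation}
Hence $(i_1,i_2):U(B_1)\oplus U(B_2)\to U(B)$ is an isomorphism, and $\Phi$ is well defined.

\subsection{Numerical classes of functors}

By Serre duality, the left and right kernels of $\chi$ on $K_0(A^{op}\otimes B)\otimes\Q$ coincide. We denote the quotient by $N(A,B)$.

\begin{theo}\label{finite} \emph{(Shklyarov \cite{Shk}, Tabuada \cite{TabP})} ---
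The numerical Grothendieck group $K_0/\ker\chi$ of a smooth and proper dg-category over $k$ has finite rank. In particular $N(A,B)$ is finite-dimensional over $\Q$.
\end{theo}

In characteristic zero this follows from the Riemann--Roch formula of \cite{Shk}, which factors $\chi$ through the finite-dimensional space $\mathrm{HH}_0$. In positive characteristic it is proved in \cite{TabP} using topological periodic cyclic homology.

\begin{lem}\label{dagger}
Composition of functors induces bilinear maps $N(B,B')\times N(A,B)\to N(A,B')$. The operation $F\mapsto F^R$ induces a linear bijection $\dagger:N(A,B)\to N(B,A)$. One has
$$(gf)^\dagger=f^\dagger g^\dagger,\qquad \id^\dagger=\id,\qquad \chi(f,g)=\chi(\id,f^\dagger g)$$
whenever these expressions make sense.
\end{lem}

\begin{proof}
Composition and adjunction are exact, so they act on the groups $K_0$. The adjunction isomorphisms give
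$$\chi(H,GF)=\chi(G^LH,F),\qquad \chi(H,FG)=\chi(HG^R,F),$$
$$\chi(F,G)=\chi(G^R,F^R)=\chi(\id,F^RG).$$
By the first line, the kernels of $\chi$ are stable under composition on either side. By the second, they correspond to each other under $F\mapsto F^R$. The formulas of the statement already hold for functors.
\end{proof}

\section{Discriminants of noncommutative spaces}

\subsection{The form attached to a probe}

\begin{df}
A \emph{probe} is a pair $S=(A,e)$, where $A$ is a dg-category and $e\in N(A,A)$ is an idempotent, such that
\begin{enumerate}
\item $e^\dagger=e$;
\item $N(A,A)e=eN(A,A)e$, and this ring with unit $e$ is a commutative field $E$.
\end{enumerate}
\end{df}

Fix a probe $S$. By Theorem \ref{finite}, $E$ is a number field. By Lemma \ref{dagger}, $\dagger$ restricts to an automorphism of $E$. We put
$$G_S=E^\times/\{a^\dagger a\mid a\in E^\times\}.$$
For a dg-category $B$, let $V_S(B)=N(A,B)e$. This is a finite-dimensional right $E$-vector space. Define
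$$h_B:V_S(B)\times V_S(B)\longrightarrow E,\qquad h_B(f,g)=f^\dagger g .$$
For $a,b\in E$ we have $h_B(fa,gb)=a^\dagger\,h_B(f,g)\,b$.

\begin{lem}\label{nondeg}
The form $h_B$ is nondegenerate.
\end{lem}

\begin{proof}
Let $g\in V_S(B)$ be nonzero. By the definition of $N(A,B)$, there is $f\in N(A,B)$ with $\chi(f,g)\neq0$. By Lemma \ref{dagger}, $f^\dagger g\neq0$. This element lies in $N(A,A)e=eN(A,A)e$, so
$$h_B(fe,g)=e^\dagger f^\dagger g=ef^\dagger g=f^\dagger g\neq0 .$$
Since $V_S(B)$ is finite-dimensional, the Gram matrix of $h_B$ in any basis is invertible.
\end{proof}

\begin{df}
The \emph{discriminant} $\delta_S(B)\in G_S$ is the class of $\det\big(h_B(f_i,f_j)\big)$, where $(f_i)$ is a basis of $V_S(B)$ over $E$. It equals $1$ if $V_S(B)=0$.
\end{df}

A change of basis with determinant $a$ multiplies the Gram determinant by $a^\dagger a$. Thus $\delta_S(B)$ does not depend on the basis.

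\subsection{Multiplicativity}

\begin{theo}\label{disc}
The assignment $B\mapsto\delta_S(B)$ defines a group homomorphism $\delta_S:\Ks(k)\to G_S$. It is trivial on $\mathcal P$.
\end{theo}

\begin{proof}
If $i:B'\to B$ is fully faithful, then $i^\dagger i=\id$, and so $h_B(if,ig)=h_{B'}(f,g)$. In particular $\delta_S$ is invariant under Morita equivalence.

Let $B=\langle B_1,B_2\rangle$. The relations (\ref{sod}) give
$$V_S(B)=i_1V_S(B_1)\oplus i_2V_S(B_2),$$
and we have just seen that $h_B$ restricts to $h_{B_1}$ and $h_{B_2}$ on the two summands. For $f\in V_S(B_2)$ and $g\in V_S(B_1)$,
$$h_B(i_2f,i_1g)=f^\dagger\,(i_2^\dagger i_1)\,g=0 .$$
In a basis adapted to the direct sum, the Gram matrix of $h_B$ is therefore block triangular. This gives $\delta_S(B)=\delta_S(B_1)\delta_S(B_2)$.

Finally, the tensor product of a category with zero motive and any other category has zero motive. So $\mathcal P$ is generated as a group by the classes $[B]$ with $U(B)=0$. For such a category $V_S(B)=0$.
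\end{proof}

\begin{rema}
An isomorphism $U(B)\simeq U(B')$ identifies $V_S(B)$ with $V_S(B')$. It need not identify the forms, because the inverse of an invertible class of bimodules need not be its adjoint. The next section shows that this already happens for curves.
\end{rema}

\section{The case of curves}

We recall the theory of divisorial correspondences (see \cite{Mi}, \cite[\S11.5]{BL}). A line bundle $L$ on $C\times C'$ induces a homomorphism $J_C\to J_{C'}$, which sends $x-y$ to $L|_{x\times C'}\otimes L|_{y\times C'}^{-1}$. This gives an isomorphism
\begin{equation}\label{corr}
\Pic(C\times C')/\big(\Pic(C)\oplus\Pic(C')\big)\simeq\Hom(J_C,J_{C'}).
\end{equation}
It is compatible with the composition of correspondences. If a correspondence induces $u$, then its transpose induces the Rosati adjoint
$$u^*=\lambda_C^{-1}\,\hat u\,\lambda_{C'}:J_{C'}\longrightarrow J_C .$$

\subsection{The integral motive of a curve}

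The next statement is the K-theoretic form of a classical fact about Chow motives \cite{Ma}. We give a proof, because we need it without denominators.

\begin{prop}\label{motive}
If $J_C$ and $J_{C'}$ are isomorphic as unpolarized abelian varieties, then $U(C)\simeq U(C')$ in $\NChow(k)$.
\end{prop}

\begin{proof}
Choose a point $c\in C$. The objects $\OO_C$ and $\OO_c$ define a morphism $s:\mathbf 1^{2}\to U(C)$. Derived restriction to $c$ and derived global sections define a morphism $r:U(C)\to\mathbf 1^{2}$. On $K_0(C)=\Z\oplus\Pic(C)$, the map $r$ is given by the rank and the Euler characteristic, and its kernel is $J_C(k)$. The matrix $rs$ is triangular with diagonal entries $1$, so it is invertible over $\Z$. Put
$$p=\id-s(rs)^{-1}r,\qquad H(C)=(U(C),p).$$
Then $U(C)\simeq\mathbf 1^{2}\oplus H(C)$ and $rp=0$, and $p$ acts on $K_0(C)$ as a projection onto $J_C(k)$. Define $p'$ and $H(C')$ in the same way. It suffices to prove $H(C)\simeq H(C')$.

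Let $u:J_C\to J_{C'}$ be an isomorphism. Choose line bundles $L$ on $C\times C'$ and $M$ on $C'\times C$ inducing $u$ and $u^{-1}$. Set
$$f=p'\,[L]\,p,\qquad g=p\,[M]\,p',\qquad w=gf-p\in K_0(C\times C).$$
The functor $[L]$ sends $[\OO_x]$ to $[L|_{x\times C'}]$, so it acts on $J_C(k)\subset K_0(C)$ as $u$. Likewise $[M]$ acts on $J_{C'}(k)$ as $u^{-1}$. Hence $w$ acts as zero on $K_0(C)$.

In particular the restriction of $w$ to $x\times C$ vanishes for every $x\in C(k)$. So $w$ has rank zero, and by the seesaw theorem $\det w$ is pulled back from the first factor. The restriction of $w$ to $C\times c$ is the first component of $rw$, which is zero. Thus $\det w$ is trivial.

On a smooth surface, a class in $K_0$ of rank zero and trivial determinant is a linear combination of classes of closed points. The composite of two kernels $\OO_{(x,y)}$ and $\OO_{(x',y')}$ has class
$$\chi\big(C,\OO_y\otimes^{\mathbb L}\OO_{x'}\big)\,[\OO_{(x,y')}]=0 .$$
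Therefore $w^2=0$, and $gf=p+w$ is an automorphism of $H(C)$. By symmetry $fg$ is an automorphism of $H(C')$. So $f$ is an isomorphism.
\end{proof}

\subsection{The discriminant of a curve}

By the Riemann--Roch theorem, the Chern character identifies $N(C,C')$ with the space of rational cycles on $C\times C'$ modulo numerical equivalence. Call a rational divisor class \emph{primitive} if it has degree zero on the fibres of both projections. Every numerical class is uniquely the sum of a primitive divisor class and a linear combination of external products. By (\ref{corr}), the primitive classes are in bijection with $\Hom^0(J_C,J_{C'})$.

Write $\gamma_u$ for the primitive class inducing $u$, and define an injective linear map
$$\kappa:\Hom^0(J_C,J_{C'})\longrightarrow N(C,C'),\qquad \ch\,\kappa(u)=\gamma_u .$$

\begin{lem}\label{kappa}
Let $C,C',C''$ be curves and let $u\in\Hom^0(J_C,J_{C'})$.
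\begin{enumerate}
\item If $g\in N(C',C'')$ and the primitive part of $\ch(g)$ is $\gamma_v$, then $g\,\kappa(u)=\kappa(vu)$.
\item One has $\kappa(u)^\dagger=\kappa(u^*)$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By Grothendieck--Riemann--Roch, $\ch(g\,\kappa(u))$ is the composite of the correspondences $\gamma_u\cdot\mathrm{td}(C')$ and $\ch(g)$. Since $\gamma_u$ is primitive, the first of these is numerically equal to $\gamma_u$. For the same reason, the pullback under $\gamma_u$ of the fundamental class of $C'$, or of a point of $C'$, is numerically trivial. So the external products in $\ch(g)$ contribute nothing. What remains is $\gamma_v\circ\gamma_u$. This class is primitive and induces $vu$.

2. The right adjoint of a kernel $F$ on $C\times C'$ is the transpose of $F^\vee\otimes\omega_C[1]$ (see \cite[Prop.~5.9]{Hu}). Dualizing changes the sign of $\gamma_u$. Tensoring with $\omega_C$ has no numerical effect, as $\gamma_u$ is primitive. The shift changes the sign again. So $\ch(\kappa(u)^\dagger)$ is the transpose of $\gamma_u$, which is $\gamma_{u^*}$.
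\end{proof}

\begin{prop}\label{value}
Let $C$ be a curve such that $\End^0(J_C)$ is a field.
\begin{enumerate}
\item The pair $S(C)=(C,\kappa(1))$ is a probe. Its field is $\End^0(J_C)$, on which $\dagger$ is the Rosati involution.
\item For every curve $C'$, there is an identification $V_{S(C)}(C')=\Hom^0(J_C,J_{C'})$ under which
$$h_{C'}(u,v)=\lambda_C^{-1}\,\hat u\,\lambda_{C'}\,v .$$
\item If $(J_{C'},\lambda_{C'})\simeq(J_C,\lambda_C\circ\eps)$ for an automorphism $\eps$ of $J_C$, then $\delta_{S(C)}([C']-[C])$ is the class of $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $e=\kappa(1)\in N(C,C)$. By Lemma \ref{kappa}, $\kappa$ is compatible with composition, $e$ is an idempotent with $e^\dagger=e$, and $N(C,C')e$ is the image of $\kappa$. For $C'=C$ this image is a ring with unit $e$, isomorphic to $\End^0(J_C)$, and so it equals $eN(C,C)e$. Together with the formula $\kappa(u)^\dagger\kappa(v)=\kappa(u^*v)$, this proves 1 and 2.

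For 3, let $u:J_C\to J_{C'}$ be an isomorphism with $\hat u\lambda_{C'}u=\lambda_C\eps$. Then $u$ is a basis of $V_{S(C)}(C')$ and $h_{C'}(u,u)=\eps$. The identity of $J_C$ is a basis of $V_{S(C)}(C)$ and $h_C(1,1)=1$.
\end{proof}

\section{Examples of classes with trivial motive}

Let $p$ be the characteristic of $k$ if it is positive, and an arbitrary prime otherwise.

\subsection{Quartic CM fields}

Choose distinct primes $\ell,\ell'$, different from $p$, with $\ell\equiv3\pmod4$ and $\ell'\equiv\ell\pmod{8p}$. Put $F=\Q(\sqrt{\ell\ell'})$. The integer $\ell\ell'$ is a square in $\Q_p$, so $p$ splits in $F$. Let $\eps>1$ be the fundamental unit of $F$. It is not a square in $F$. Its norm is $+1$, because $-1$ is not a square modulo $\ell$. Hence $\eps$ is totally positive.

\begin{lem}\label{fields}
There are infinitely many pairwise non-isomorphic fields $E$, each a totally imaginary quadratic extension of $F$, such that
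\begin{enumerate}
\item $p$ splits completely in $E$;
\item the only proper subfields of $E$ are $\Q$ and $F$;
\item $\eps$ is not of the form $a^2\,b\bar b$ with $a,b\in E^\times$, where the bar denotes complex conjugation.
\end{enumerate}
\end{lem}

\begin{proof}
By the Chebotarev theorem, the primes of $F$ that are inert in $F(\sqrt\eps)$ have positive density. So there are infinitely many odd primes $q\neq p$ that split in $F$ as $\mathfrak q\mathfrak q'$, with $\eps$ not a square modulo $\mathfrak q$. Fix such a $q$. By weak approximation, there is a totally negative $\theta\in F$ which has valuation $1$ at $\mathfrak q$, has valuation $0$ at $\mathfrak q'$, and is a square in the two completions of $F$ above $p$. Let $E=F(\sqrt\theta)$. Condition 1 holds by construction.

The prime $\mathfrak q$ ramifies in $E$ and its conjugate $\mathfrak q'$ does not, so $E$ is not Galois over $\Q$. A quartic field with two quadratic subfields is Galois, and condition 2 follows.

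Suppose $\eps=a^2b\bar b$. Then $a^2$ is a totally positive element of $F$, so $a\in F$ and $\eps$ is the norm of $ab$. But a unit that is a norm from a ramified quadratic extension of local fields of odd residue characteristic is a square in the residue field. This contradicts the choice of $\mathfrak q$ and proves condition 3.

Since $q$ ramifies in $E$, varying $q$ gives infinitely many isomorphism classes of fields.
\end{proof}

\subsection{Abelian surfaces with two principal polarizations}

\begin{lem}\label{surface}
For each field $E$ of Lemma \ref{fields}, there is a principally polarized abelian surface $(X,\lambda)$ over $k$ with $\End(X)=\OO_E$.
\end{lem}

\begin{proof}
We begin over $\C$, with the usual construction from the theory of complex multiplication \cite{Shi}. Write $E=F(\sqrt\theta)$. The different of $E/F$ is generated by the elements $x-\bar x$ with $x\in\OO_E$, and these lie in $\sqrt\theta\,F$. So the absolute different of $E$ has the form $\mathfrak d=\sqrt\theta\,\mathfrak b\,\OO_E$ for a fractional ideal $\mathfrak b$ of $F$. As $E/F$ is ramified at the infinite places, the norm map from the class group of $E$ to that of $F$ is surjective. Choose a fractional ideal $\mathfrak a$ of $E$ and $c\in F^\times$ with $c\,\mathfrak a\bar{\mathfrak a}\,\mathfrak b=\OO_E$, and put $\xi=c/\sqrt\theta$. Then $\bar\xi=-\xi$ and $\xi\,\mathfrak a\bar{\mathfrak a}\,\mathfrak d=\OO_E$. Hence
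$$(x,y)\longmapsto\mathrm{Tr}_{E/\Q}(\xi\,\bar x\,y)$$
is a unimodular alternating form on $\mathfrak a$. Let $\Psi$ be the CM type formed by the embeddings $\psi$ with $\mathrm{Im}\,\psi(\xi)>0$. The form is then a Riemann form on $\C^2/\Psi(\mathfrak a)$, and it defines a principal polarization. Since $E$ has no proper CM subfield, this surface is simple, with endomorphism ring $\OO_E$.

The surface, its polarization and its endomorphisms are defined over a number field. Endomorphism rings do not change under extension of algebraically closed fields. This settles the case of characteristic zero.

Suppose now that $k$ has characteristic $p$. After enlarging the number field, the surface has good reduction at a place above $p$ \cite{ST}. The reduction $X_0$ is a principally polarized abelian surface over a finite field, with an action of $\OO_E$. Its Frobenius endomorphism is an element $\pi\in\OO_E$. Since $p$ splits completely in $E$, the Shimura--Taniyama formula \cite[\S13]{Shi} shows that $\pi$ is divisible by exactly one prime in each conjugate pair of primes above $p$. So $\pi^n\notin F$ for all $n\geq1$, and therefore $\Q(\pi^n)=E$.

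Every geometric endomorphism of $X_0$ commutes with some $\pi^n$, hence with $E$. Since $[E:\Q]=2\dim X_0$, the field $E$ is its own commutant in the geometric endomorphism algebra. Thus $X=X_0\otimes k$ has endomorphism ring $\OO_E$.
\end{proof}

\begin{prop}\label{pair}
For each field $E$ of Lemma \ref{fields}, there are curves $C,C'$ of genus two over $k$ with
$$\End(J_C)=\OO_E\qquad\text{and}\qquad(J_{C'},\lambda_{C'})\simeq(J_C,\lambda_C\circ\eps).$$
The Rosati involution of $\End^0(J_C)=E$ is complex conjugation.
\end{prop}

\begin{proof}
Let $(X,\lambda)$ be given by Lemma \ref{surface}. The Rosati involution is positive, and the only positive involution of a CM field is complex conjugation. So $\eps$ is a symmetric and totally positive endomorphism, and $\lambda\circ\eps$ is a polarization \cite[\S21]{Mu}. It is principal because $\eps$ is a unit.

By a theorem of Weil \cite{We}, a principally polarized abelian surface over an algebraically closed field is either a product of two elliptic curves or the canonically polarized Jacobian of a smooth curve of genus two. The surface $X$ is simple. So both $(X,\lambda)$ and $(X,\lambda\circ\eps)$ are Jacobians.
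\end{proof}

\subsection{The kernel of the comparison map}

\begin{theo}\label{main}
Let $(E_i)_{i\geq1}$ be pairwise non-isomorphic fields as in Lemma \ref{fields}, and let $(C_i,C_i')$ be the corresponding curves of Proposition \ref{pair}. Then $U(C_i)\simeq U(C_i')$ for all $i$, and the classes $x_i=[C_i']-[C_i]$ are linearly independent in $\Ks(k)/(2,\mathcal P)$. In particular $\Phi$ is not injective, and $\ker(\Phi)/\mathcal P$ is not finitely generated.
\end{theo}

\begin{proof}
The curves $C_i$ and $C_i'$ have isomorphic unpolarized Jacobians. By Proposition \ref{motive} their motives are isomorphic, so $x_i\in\ker\Phi$.

Let $S_j=S(C_j)$. By Theorem \ref{disc}, reducing $\delta_{S_j}$ modulo squares gives a homomorphism
$$\bar\delta_j:\Ks(k)/(2,\mathcal P)\longrightarrow E_j^\times/\{a^2\,b\bar b\mid a,b\in E_j^\times\}.$$
For $i\neq j$, the simple abelian surfaces $J_{C_j}$ and $J_{C_i}\simeq J_{C_i'}$ have non-isomorphic endomorphism algebras. So there is no nonzero homomorphism between them. By Proposition \ref{value}, $V_{S_j}(C_i)=V_{S_j}(C_i')=0$, and $\bar\delta_j(x_i)=1$.

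By the same proposition, $\bar\delta_j(x_j)$ is the class of $\eps$. This class is nontrivial by condition 3 of Lemma \ref{fields}. Applying $\bar\delta_j$ to a relation $\sum n_ix_i=0$ in $\Ks(k)/(2,\mathcal P)$ therefore shows that $n_j$ is even.

Finally, $\ker(\Phi)/\mathcal P$ maps onto an infinite-dimensional subspace of $\Ks(k)/(2,\mathcal P)$, so it is not finitely generated.
\end{proof}

\begin{cor}\label{var}
Suppose that $k$ has characteristic zero. The curves $C_i$ and $C_i'$ have isomorphic Chow motives with integral coefficients, and different classes in $K_0(\mathrm{Var}_k)[\LL^{-1}]$.
\end{cor}

\begin{proof}
The integral Chow motive of a curve $C$ is the sum of the unit motive, the Lefschetz motive and a summand $h^1(C)$. Morphisms between such summands are homomorphisms of Jacobians \cite{Ma}. This gives the first assertion.

By \cite{BLL}, there is a ring homomorphism $K_0(\mathrm{Var}_k)\to\Ks(k)$ which sends a smooth projective variety to the class of its perfect complexes, and $\LL$ to $1$. It extends to $K_0(\mathrm{Var}_k)[\LL^{-1}]$, and it sends $[C_i']-[C_i]$ to $x_i\neq0$.
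\end{proof}

\begin{rema}
Take for $k$ the algebraic closure of a prime field. The curves $C_1,C_1'$ and the isomorphism between their motives descend to a finite extension $k_0$ of the prime field, since $K_0$ commutes with filtered colimits. The same pair works over every algebraically closed extension of $k_0$. Since $\Ks$ is compatible with base change, $\Phi$ fails to be injective over every field containing $k_0$. In particular it fails over some number fields, and over some finite fields of each characteristic.
\end{rema}

\begin{small}
\begin{thebibliography}{ABOWZ22}

\bibitem[ABOWZ22]{ABOWZ}
N.~Arcila-Maya, C.~Bethea, M.~Opie, K.~Wickelgren and I.~Zakharevich, \emph{Compactly supported $\mathbb A^1$-Euler characteristic and the Hochschild complex}, Topology Appl. \textbf{316} (2022).

\bibitem[BL04]{BL}
C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

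\bibitem[BLL04]{BLL}
A.~Bondal, M.~Larsen and V.~Lunts, \emph{Grothendieck ring of pretriangulated categories}, Int. Math. Res. Not. (2004), no.~29, 1461--1495.

\bibitem[CT12]{CT}
D.-C. Cisinski and G.~Tabuada, \emph{Symmetric monoidal structure on non-commutative motives}, J. K-Theory \textbf{9} (2012), 201--268.

\bibitem[Efi18]{Ef}
A.~Efimov, \emph{Some remarks on L-equivalence of algebraic varieties}, Selecta Math. \textbf{24} (2018), 3753--3762.

\bibitem[Eke09]{Ek}
T.~Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.

\bibitem[GO13]{GO}
S.~Gorchinskiy and D.~Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES \textbf{117} (2013), 329--349.

\bibitem[How96]{Ho}
E.~Howe, \emph{Constructing distinct curves with isomorphic Jacobians}, J. Number Theory \textbf{56} (1996), 381--390.

\bibitem[HSS17]{HSS}
M.~Hoyois, S.~Scherotzke and N.~Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. \textbf{309} (2017), 97--154.

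\bibitem[Huy06]{Hu}
D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[Lan87]{La}
H.~Lange, \emph{Abelian varieties with several principal polarizations}, Duke Math. J. \textbf{55} (1987), 617--628.

\bibitem[LSZ26]{LSZ}
Y.~Liu, Y.~Shen and Z.~Zhang, \emph{Cartan determinants in algebraic geometry}, arXiv:2609.29598.

\bibitem[Man68]{Ma}
Yu.~Manin, \emph{Correspondences, motifs and monoidal transformations}, Mat. Sb. \textbf{77} (1968), 475--507.

\bibitem[Mil86]{Mi}
J.~Milne, \emph{Jacobian varieties}, in Arithmetic geometry, Springer, 1986, 167--212.

\bibitem[Mum70]{Mu}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Shi98]{Shi}
G.~Shimura, \emph{Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.

\bibitem[Shk13]{Shk}
D.~Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. London Math. Soc. \textbf{106} (2013), 1--32.

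\bibitem[ST68]{ST}
J.-P. Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[Tab15]{TabBook}
G.~Tabuada, \emph{Noncommutative motives}, University Lecture Series 63, Amer. Math. Soc., 2015.

\bibitem[Tab16]{TabSec}
G.~Tabuada, \emph{A note on secondary K-theory}, Algebra Number Theory \textbf{10} (2016), 887--906.

\bibitem[Tab19]{TabP}
G.~Tabuada, \emph{Noncommutative motives in positive characteristic and their applications}, Adv. Math. \textbf{349} (2019), 648--681.

\bibitem[To\"e11]{Toen}
B.~To\"en, \emph{Lectures on dg-categories}, in Topics in algebraic and topological K-theory, Lecture Notes in Math. 2008, Springer, 2011, 243--302.

\bibitem[TV07]{TV}
B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 387--444.

\bibitem[Wei57]{We}
A.~Weil, \emph{Zum Beweis des Torellischen Satzes}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1957), 33--53.

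\end{thebibliography}
\end{small}

\end{document}
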